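\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\om}{\omega}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Liv\v sic regularity without twisted operators]{Liv\v sic regularity for random and sequential dynamics without twisted transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backes, Dragi\v cevi\'c and Hafouta described the measurable solutions of the cohomological equation over random and sequential dynamical systems, using complex perturbation theory for cocycles of transfer operators. We give short real-variable proofs of their two main theorems. The only dynamical input is loss of memory for the unperturbed operators. The random theorem comes down to the tangent line inequality for $\sqrt{1+t^2}$, and the sequential theorem to a comparison of the $L^1$, $L^2$ and $L^4$ norms of a martingale.
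\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a nonsingular transformation of a probability space $(X,m)$. A function $F\colon X\to\bbR$ is a \emph{coboundary} if the \emph{cohomological equation}
\[
F=H\circ T-H\qquad m\text{-a.e.}
\]
has a measurable solution $H\colon X\to\bbR$. The regularity problem asks whether $H$, which is not even assumed to be integrable, has to be as regular as $F$.

For H\"older functions over hyperbolic systems a positive answer goes back to Liv\v sic \cite{Liv}. Many versions for expanding maps followed, among them \cite{Gou,NP,PY}. Morris \cite{Mor} proved an abstract version whose main hypothesis concerns the spectrum of the transfer operator $\cL$ of $T$. His argument follows an eigenvalue and an eigenfunction of the \emph{twisted} operators $\varphi\mapsto\cL(e^{itF}\varphi)$ as $t$ varies.

The work closest to this note is that of Backes, Dragi\v cevi\'c and Hafouta \cite{BDH}, who treated non-autonomous systems. Their first main theorem \cite[Theorem 2.4]{BDH} says that over a random system $H$ has uniformly bounded variation along the fibers and is given by an explicit series. Their second \cite[Theorem 3.6]{BDH} says that over a sequential system the solution is, up to constants, a regular function plus the tail of a convergent series of martingale differences. Their proofs, the only ones we know of, use a Ruelle--Perron--Frobenius theory for cocycles of twisted operators. They compare the twisted eigenvalues with the variance of the Birkhoff sums, and they identify $H$ through its characteristic function.

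Here we prove both theorems (Theorems \ref{thm:random} and \ref{thm:seq}) without any of these tools. In the random case we need only the part of the hypotheses of \cite{BDH} that concerns the untwisted operators, and the proof uses nothing beyond dominated convergence and Fubini's theorem. In the sequential case we also use Kolmogorov's maximal inequality and the reverse martingale convergence theorem. The applications in \cite{BDH} to variance growth, subshifts and hyperbolic maps are not revisited.

Several ingredients are classical. Like \cite{BDH}, we use Gordin's martingale-coboundary decomposition \cite{Gor}, whose random and sequential forms appear in \cite{Kif} and \cite{CR,DH}. For stationary processes, its uniqueness with a merely measurable transfer function was studied by Samek and Voln\'y \cite{SV}, and Lemma \ref{lem:convex} is a statement of that kind. Its proof combines the fact that integrable coboundaries have mean zero \cite{Ano} with the familiar convexity argument showing that identically distributed integrable variables with $\bbE[Y\mid Z]=Z$ are equal (see \cite{Doob}, and \cite{Gil} for related results). Lemma \ref{lem:exact} is the easy half of Lin's criterion for exactness \cite{Lin}. The bound in Lemma \ref{lem:moments} is essentially \cite[Proposition 3.3]{DH}; we derive it by the John--Nirenberg stopping argument \cite{Gar}. The last step of Lemma \ref{lem:variance} is the moment comparison of Paley and Zygmund. All four lemmas are proved below.

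\subsection{Outline of the proof}
We subtract from $H$ the regular function supplied by Gordin's decomposition. What remains is a measurable function $G$ whose increments along the dynamics are, up to constants, bounded reverse martingale differences. We cannot integrate $G$. But its increments are orthogonal to every bounded function of the future, and we build such a function out of $G$ itself.

In the random case we remove the constants by passing to $D=G(\om,x)-G(\om,y)$, and we test against the next value of $D/\sqrt{1+D^2}$. Strict convexity then forces the martingale differences to vanish. In the sequential case we test against the sign of the recentered value of $G$ at time $n$. If the variance of the martingale were unbounded, this would make its $L^1$ norm negligible compared with its $L^2$ norm, which a fourth moment bound forbids. So the martingale converges. In both cases we are left with a function of the remote future, and loss of memory shows that it is constant.

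\section{Random dynamics}\label{sec:random}

\subsection{Setting}
Let $\sigma$ be an invertible measure-preserving transformation of a probability space $(\Omega,\mathcal F,\bbP)$, and let $X$ be a measurable space. Let $\cX\subset\Omega\times X$ be a measurable set whose fibers $X_\om$ carry probability measures $m_\om$ depending measurably on $\om$, and put $dm=dm_\om\,d\bbP(\om)$. For a function $\varphi$ on $\cX$ we write $\varphi_\om=\varphi(\om,\cdot)$.

Let $T_\om\colon X_\om\to X_{\sigma\om}$ be maps with $(T_\om)_*m_\om\ll m_{\sigma\om}$ such that the skew product $\tau(\om,x)=(\sigma\om,T_\om x)$ is measurable. The transfer operator $\cL_\om$ is defined by
\[
\int\varphi\cdot(\psi\circ T_\om)\,dm_\om=\int(\cL_\om\varphi)\,\psi\,dm_{\sigma\om},\qquad \varphi\in L^1(m_\om),\ \psi\in L^\infty(m_{\sigma\om}).
\]
As in \cite{BDH}, these operators are assumed to preserve joint measurability in $(\om,x)$. We write $T_\om^{(n)}=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om$, and likewise for operators.

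Each fiber carries a Banach space $\cB_\om\subset L^1(m_\om)$ with norm $\|\varphi\|=\|\varphi\|_{L^1(m_\om)}+\var_\om(\varphi)$, where $\var_\om$ is a seminorm with $\var_\om(1)=0$. The letter $C$ denotes constants that do not depend on the fiber and may change from line to line. We assume the following.
\begin{enumerate}
\item[(B1)] $\cB_\om$ is dense in $L^1(m_\om)$ and contains the constants, with $\|1\|\le C$.
\item[(B2)] $\|\varphi\|_\infty\le C\|\varphi\|$ and $\|\varphi\psi\|\le C\|\varphi\|\|\psi\|$ for $\varphi,\psi\in\cB_\om$.
\item[(B3)] For every $a>0$ there is $C_a$ such that $\varphi\ge 1/a$ and $\|\varphi\|\le a$ imply $\|1/\varphi\|\le C_a$.
\item[(R)] There are $r\in(0,1)$ and a measurable function $v$ on $\cX$ such that, for $\bbP$-a.e.\ $\om$, we have $m_\om(v_\om)=1$, $\cL_\om v_\om=v_{\sigma\om}$, $v_\om\ge1/C$, $\|v_\om\|\le C$ and
\[
\|\cL_\om^{(n)}\varphi-m_\om(\varphi)v_{\sigma^n\om}\|\le Cr^n\|\varphi\|,\qquad\varphi\in\cB_\om,\ n\ge1.
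\]
\end{enumerate}

\begin{remark}
These conditions are contained in the hypotheses of \cite[Theorem 2.4]{BDH}. Conditions (B1)--(B3) follow from the axioms (V3) and (V5)--(V8) of \cite{DFGV}, which are imposed there. Condition (R) consists of the lower bound on the invariant density assumed there, together with items (1), (2), (4) and (5) of \cite[Definition 2.2]{BDH} at the single parameter $\theta=0$.
\end{remark}

Put $d\mu_\om=v_\om\,dm_\om$ and $L_\om\varphi=\cL_\om(v_\om\varphi)/v_{\sigma\om}$. Then $(T_\om)_*\mu_\om=\mu_{\sigma\om}$ and
\begin{equation}\label{eq:dual}
\int\varphi\cdot(\psi\circ T_\om)\,d\mu_\om=\int(L_\om\varphi)\,\psi\,d\mu_{\sigma\om}.
\end{equation}
In particular, $L_\om(\psi\circ T_\om)=\psi$. Applying (R) to $v_\om\varphi$ and dividing by $v_{\sigma^n\om}$, we obtain from (B2) and (B3) that
\begin{equation}\label{eq:decay}
\|L_\om^{(n)}\varphi-\mu_\om(\varphi)\|\le Cr^n\|\varphi\|,\qquad\varphi\in\cB_\om,\ n\ge1.
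\end{equation}

\subsection{Statement of the first main result}

\begin{theorem}\label{thm:random}
Assume \textup{(B1)--(B3)} and \textup{(R)}. Let $F,H\colon\cX\to\bbR$ be measurable functions such that $F_\om\in\cB_\om$ and $\|F_\om\|\le K$ for $\bbP$-a.e.\ $\om$, and
\[
F=H\circ\tau-H\qquad m\text{-a.e.}
\]
Then, for $\bbP$-a.e.\ $\om$, we have $H_\om\in\cB_\om$, $\var_\om(H_\om)\le CK$ and
\begin{equation}\label{eq:formula}
H_\om=\int H_\om\,d\mu_\om+\frac1{v_\om}\sum_{n=1}^\infty\cL_{\sigma^{-n}\om}^{(n)}\bigl(v_{\sigma^{-n}\om}\tilde F_{\sigma^{-n}\om}\bigr),
\end{equation}
where $\tilde F_\om=F_\om-\mu_\om(F_\om)$.
\end{theorem}

\begin{remark}
In \cite{BDH} the series in \eqref{eq:formula} starts at $n=0$. This is a misprint, which adds an extra term $\tilde F_\om$. For example, for the doubling map and $H(x)=\cos2\pi x$ we have $F\neq0$, $\cL F=H$ and $\cL^2F=0$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:random}}
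The first lemma says that a bounded martingale difference cannot be a nonzero coboundary.

\begin{lemma}\label{lem:convex}
Let $S$ preserve a probability measure $\nu$, and let $D$ be a real measurable function such that $D\circ S-D$ is bounded. If
\[
\int(D\circ S-D)\cdot(\psi\circ S)\,d\nu=0
\]
for every bounded measurable $\psi$, then $D\circ S=D$ almost everywhere.
\end{lemma}

\begin{proof}
Any bounded function of the form $u-u\circ S$, with $u$ measurable, has integral zero. Indeed, this is clear for the truncations $u_N=\max(-N,\min(u,N))$, and dominated convergence applies because $|u_N-u_N\circ S|\le|u-u\circ S|$.

The function $\Phi(t)=\sqrt{1+t^2}$ is strictly convex and $|\Phi'|\le1$. By convexity,
\[
\Phi(D)-\Phi(D\circ S)\ \ge\ \Phi'(D\circ S)\,(D-D\circ S),
\]
with equality only where $D=D\circ S$. Both sides are bounded. The left side has integral zero by the first paragraph, with $u=\Phi(D)$. The right side has integral zero by hypothesis, with $\psi=\Phi'(D)$. So equality holds almost everywhere.
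\end{proof}

The second lemma says that functions of the remote future are constant. We will use it again in Section \ref{sec:seq}.

\begin{lemma}\label{lem:exact}
Let $T^{(n)}\colon(X_0,\mu_0)\to(X_n,\mu_n)$ be measure-preserving maps of probability spaces, with transfer operators $L^{(n)}$. Suppose that $\|L^{(n)}\varphi-\mu_0(\varphi)\|_{L^1(\mu_n)}\to0$ for all $\varphi$ in a dense subset of $L^1(\mu_0)$. If $g\colon X_0\to\bbR$ satisfies $g=g_n\circ T^{(n)}$ a.e.\ for every $n$, with $g_n$ measurable, then $g$ is a.e.\ constant.
\end{lemma}

\begin{proof}
After composing with $\arctan$, we may assume that $|g|,|g_n|\le2$. For $\varphi$ in the dense subset,
\[
\int\varphi\cdot(g-\mu_0(g))\,d\mu_0=\int\bigl(L^{(n)}\varphi-\mu_0(\varphi)\bigr)g_n\,d\mu_n\longrightarrow0.
\]
The left side does not depend on $n$, so it is zero. By density, $g=\mu_0(g)$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
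We discard a $\sigma$-invariant null set of $\om$ when necessary. Put
\[
c_\om=\mu_\om(F_\om),\qquad\chi_\om=\sum_{n=1}^\infty L_{\sigma^{-n}\om}^{(n)}\tilde F_{\sigma^{-n}\om},\qquad\pi=\tilde F+\chi-\chi\circ\tau.
\]
By \eqref{eq:decay}, the series converges in $\cB_\om$, with $\|\chi_\om\|\le CK$ and $\mu_\om(\chi_\om)=0$. Thus $\chi$ and $\pi$ are bounded measurable functions on $\cX$. Shifting the index of summation gives $\chi_{\sigma\om}=L_\om(\tilde F_\om+\chi_\om)$, that is, $L_\om\pi_\om=0$. The function $G=H-\chi$ satisfies
\begin{equation}\label{eq:G}
G_{\sigma\om}\circ T_\om-G_\om=c_\om+\pi_\om.
\end{equation}

Consider the space of triples $(\om,x,y)$ with $x,y\in X_\om$. The map $S(\om,x,y)=(\sigma\om,T_\om x,T_\om y)$ preserves the probability measure $d\nu=d\mu_\om(x)\,d\mu_\om(y)\,d\bbP(\om)$. For $D(\om,x,y)=G_\om(x)-G_\om(y)$, equation \eqref{eq:G} gives
\[
(D\circ S-D)(\om,x,y)=\pi_\om(x)-\pi_\om(y).
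\]
Let $\psi$ be bounded and measurable. By \eqref{eq:dual} and $L_\om\pi_\om=0$, for fixed $\om$ and $y$ we have
\[
\int\pi_\om(x)\,\psi(\sigma\om,T_\om x,T_\om y)\,d\mu_\om(x)=0,
\]
and the same holds with the roles of $x$ and $y$ exchanged. By Fubini's theorem, Lemma \ref{lem:convex} applies, and so $\pi_\om(x)=\pi_\om(y)$ for $\nu$-a.e.\ $(\om,x,y)$. Hence $\pi_\om$ is constant, and therefore $\pi_\om=L_\om\pi_\om=0$.

Iterating \eqref{eq:G} now gives $G_\om=G_{\sigma^n\om}\circ T_\om^{(n)}-\sum_{k<n}c_{\sigma^k\om}$ for every $n$. By (B1), \eqref{eq:decay} and Lemma \ref{lem:exact}, $G_\om$ is constant. So $H_\om=G_\om+\chi_\om$ belongs to $\cB_\om$, and $\var_\om(H_\om)=\var_\om(\chi_\om)\le CK$. Since $\mu_\om(\chi_\om)=0$, the constant $G_\om$ equals $\mu_\om(H_\om)$, which is \eqref{eq:formula}.
\end{proof}

\section{Sequential dynamics}\label{sec:seq}

\subsection{Setting}
Let $(X_j,\cG_j,m_j)$, $j\ge0$, be probability spaces. Let $T_j\colon X_j\to X_{j+1}$ be measurable maps with $(T_j)_*m_j\ll m_{j+1}$, and let $\cL_j$ be their transfer operators. We write $T_j^{(n)}=T_{j+n-1}\circ\dots\circ T_j$, and likewise for operators. Let $\cB_j\subset L^1(m_j)$ be Banach spaces that satisfy (B1)--(B3) uniformly in $j$. We also assume the following.
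\begin{enumerate}
\item[(B4)] $\|\varphi\circ T_j\|\le C\|\varphi\|$ for $\varphi\in\cB_{j+1}$.
\item[(S)] There are $r\in(0,1)$ and $v_j\in\cB_j$ such that $m_j(v_j)=1$, $\cL_jv_j=v_{j+1}$, $v_j\ge1/C$, $\|v_j\|\le C$ and
\[
\|\cL_j^{(n)}\varphi-m_j(\varphi)v_{j+n}\|\le Cr^n\|\varphi\|,\qquad\varphi\in\cB_j,\ j\ge0,\ n\ge1.
\]
\end{enumerate}

\begin{remark}
This covers the setting of \cite[Theorem 3.6]{BDH}. Conditions (B1)--(B4) follow from the axioms (V1)--(V7) of \cite{DH} and the bound on $\var_j(\varphi\circ T_j)$ assumed there; as in \cite{BDH}, the density axiom is used as density in $L^1$. The operators in \cite{BDH} are \emph{admissible}: they are uniformly bounded and satisfy a uniform Lasota--Yorke inequality and a covering condition. The conclusion of \cite[Theorem 2.4(i)]{DH} for such operators is exactly (S); see also \cite[Remark 3.3]{BDH}.
\end{remark}

Expectations and the norms $\|\cdot\|_p$ refer to $(X_0,m_0)$. The $\sigma$-algebras $\cA_j=(T_0^{(j)})^{-1}\cG_j$ decrease with $j$, and measurability with respect to them is understood modulo null sets.

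The measure $\tilde m_j=(T_0^{(j)})_*m_0$ has density $\rho_j=\cL_0^{(j)}1$. By (S) we have $\|\rho_j\|\le C$, and by positivity $\rho_j\ge v_j/\|v_0\|_\infty\ge1/C$. The transfer operator of $T_j$ with respect to $\tilde m_j$ and $\tilde m_{j+1}$ is $L_j\varphi=\cL_j(\rho_j\varphi)/\rho_{j+1}$. Thus $L_j(\psi\circ T_j)=\psi$ and
\begin{equation}\label{eq:cond}
\bbE[\varphi\circ T_0^{(j)}\mid\cA_{j+n}]=(L_j^{(n)}\varphi)\circ T_0^{(j+n)}.
\end{equation}
Applying (S) to $\rho_j\cdot(\varphi-\tilde m_j(\varphi))$, which has $m_j$-integral zero, and dividing by $\rho_{j+n}$, we get
\begin{equation}\label{eq:sdecay}
\|L_j^{(n)}\varphi-\tilde m_j(\varphi)\|\le Cr^n\|\varphi\|,\qquad\varphi\in\cB_j,\ n\ge1.
\end{equation}

\subsection{Statement of the second main result}

\begin{theorem}\label{thm:seq}
Assume \textup{(B1)--(B4)} and \textup{(S)}. Let $F_j\in\cB_j$ be real functions with $\sup_j\|F_j\|<\infty$, and let $H_j\colon X_j\to\bbR$ be measurable functions such that
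\begin{equation}\label{eq:scob}
F_j=H_{j+1}\circ T_j-H_j\qquad m_j\text{-a.e.},\ j\ge0.
\end{equation}
Then there are $U_j,\cM_j\in\cB_j$ such that
\begin{equation}\label{eq:sdec}
F_j=\bbE[F_j\circ T_0^{(j)}]+U_{j+1}\circ T_j-U_j+\cM_j,
\end{equation}
and the following statements hold for every $1\le p<\infty$.
\begin{enumerate}
\item We have $\sup_j(\|U_j\|+\|\cM_j\|)<\infty$ and $\bbE[U_j\circ T_0^{(j)}]=0$.
\item We have $\bbE[\cM_j\circ T_0^{(j)}\mid\cA_{j+1}]=0$, and the series $\sum_j\cM_j\circ T_0^{(j)}$ converges a.e.\ and in $L^p(m_0)$.
\item Each $H_n\circ T_0^{(n)}$ belongs to $L^p(m_0)$, and with $q_n=\bbE[H_n\circ T_0^{(n)}]$ we have
\begin{equation}\label{eq:sformula}
H_n=q_n+U_n-\sum_{k=n}^\infty\cM_k\circ T_n^{(k-n)}\qquad m_n\text{-a.e.}
\end{equation}
Moreover, $\sup_n\|H_n\circ T_0^{(n)}-q_n\|_p<\infty$, and $(H_n-U_n)\circ T_0^{(n)}-q_n\to0$ a.e.\ and in $L^p(m_0)$.
\end{enumerate}
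\end{theorem}

\subsection{Proof of Theorem \ref{thm:seq}}
From now on constants may depend on $\sup_j\|F_j\|$. Put $c_j=\tilde m_j(F_j)$, $\tilde F_j=F_j-c_j$ and
\[
U_j=\sum_{k<j}L_k^{(j-k)}\tilde F_k,\qquad\cM_j=\tilde F_j+U_j-U_{j+1}\circ T_j.
\]
Then \eqref{eq:sdec} holds, and (1) follows from \eqref{eq:sdecay} and (B4). Since $U_{j+1}=L_j(\tilde F_j+U_j)$, we have $L_j\cM_j=0$. Set
\[
d_j=\cM_j\circ T_0^{(j)},\qquad M_n=\sum_{j<n}d_j,\qquad V_n=\bbE M_n^2.
\]
The $d_j$ are uniformly bounded, $d_j$ is $\cA_j$-measurable, and $\bbE[d_j\mid\cA_{j+1}]=0$ by \eqref{eq:cond}. In particular $\bbE[M_n\mid\cA_n]=0$, and $V_n=\sum_{j<n}\bbE d_j^2$ is nondecreasing. Subtracting \eqref{eq:sdec} from \eqref{eq:scob} and summing along the orbit, with $U_0=0$, gives
\begin{equation}\label{eq:future}
(H_n-U_n)\circ T_0^{(n)}=H_0+M_n+\sum_{j<n}c_j.
\end{equation}
Hence $H_0+M_n$ is $\cA_n$-measurable.

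\begin{lemma}\label{lem:moments}
For every $1\le p<\infty$ there is $C_p$ such that $\|M_n\|_p\le C_p\sqrt{1+V_n}$ for all $n$.
\end{lemma}

\begin{proof}
For $i<j<k$ we have $\bbE[d_id_j\mid\cA_k]=0$, as one sees by conditioning first on $\cA_{i+1}$. So \eqref{eq:cond}, (B2) and \eqref{eq:sdecay}, applied to $\cM_j^2$, give
\[
\bbE[M_k^2\mid\cA_k]=\sum_{j<k}\bbE[d_j^2\mid\cA_k]\le\sum_{j<k}\bigl(\bbE d_j^2+Cr^{k-j}\bigr)\le V_k+C.
\]
Fix $n$. With $B=C\sqrt{1+V_n}$ and $C$ large enough, we thus have $|d_k|\le B$ and $\bbE[M_k^2\mid\cA_k]\le B^2$ for all $k\le n$.

The variables $N_k=M_n-M_k$ form a martingale with respect to $\cA_k$ as $k$ decreases from $n$ to $0$. Let $N^*=\max_k|N_k|$ and $\lambda\ge0$. Let $A_k\in\cA_k$ be the event that $k$ is the largest index with $|N_k|>\lambda$. On $A_k$ we have $|N_k|\le\lambda+B$, so $N^*>\lambda+3B$ forces $|N_l-N_k|>2B$ for some $l<k$. The martingale $1_{A_k}(N_l-N_k)$, $l=k,\dots,0$, ends at $1_{A_k}M_k$, so Kolmogorov's maximal inequality yields
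\[
m_0\bigl(A_k\cap\{N^*>\lambda+3B\}\bigr)\le\frac{\bbE[1_{A_k}M_k^2]}{4B^2}\le\frac{m_0(A_k)}4.
\]
Summing over $k$ gives $m_0(N^*>\lambda+3B)\le\frac14m_0(N^*>\lambda)$. Hence $m_0(N^*>3iB)\le4^{-i}$ for all integers $i\ge0$. Since $|M_n|\le N^*$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\sup_nV_n<\infty$.
\end{lemma}

\begin{proof}
The function $s_n=\sgn(H_0+M_n)$ is bounded and $\cA_n$-measurable, so $\bbE[s_nM_n]=0$. Also, $s_nM_n=|M_n|$ wherever $|M_n|>|H_0|$. Therefore, for every $R>0$,
\[
\|M_n\|_1=\bbE\bigl[|M_n|-s_nM_n\bigr]\le2\,\bbE\min(|M_n|,|H_0|)\le2R+2\sqrt{V_n\,m_0(|H_0|>R)},
\]
where the last step uses the Cauchy--Schwarz inequality. Suppose that $V_n\to\infty$. Since $H_0$ is finite and $R$ is arbitrary, we get $\|M_n\|_1=o(\sqrt{V_n})$. H\"older's inequality and Lemma \ref{lem:moments} then give
\[
V_n^{3/2}=\|M_n\|_2^3\le\|M_n\|_1\|M_n\|_4^2=o(V_n^{3/2}),
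\]
a contradiction.
\end{proof}

By Lemma \ref{lem:variance}, the orthogonal series $M=\sum_jd_j$ converges in $L^2$. By Lemma \ref{lem:moments} and Fatou's lemma, $M\in L^p$ for every finite $p$. The remainder $R_n=M-M_n$ is $\cA_n$-measurable and $\bbE[M_n\mid\cA_n]=0$, so
\[
R_n=\bbE[M\mid\cA_n].
\]
By the reverse martingale convergence theorem, $R_n$ converges a.e.\ and in $L^p$. The limit is $0$, because $R_n\to0$ in $L^2$. This proves (2).

The function $H_0+M=(H_0+M_n)+R_n$ is $\cA_n$-measurable for every $n$. By (B1), \eqref{eq:sdecay} and Lemma \ref{lem:exact}, it equals a constant $a$. Thus \eqref{eq:future} becomes
\[
(H_n-U_n)\circ T_0^{(n)}=a+\sum_{j<n}c_j-R_n.
\]
In particular, $H_n\circ T_0^{(n)}\in L^p$. Taking expectations shows that $q_n=a+\sum_{j<n}c_j$, so
\[
(H_n-U_n)\circ T_0^{(n)}-q_n=-R_n.
\]
This is \eqref{eq:sformula}, since $\tilde m_n$ is equivalent to $m_n$. The remaining claims in (3) follow from $\sup_n\|U_n\|_\infty<\infty$, $\|R_n\|_p\le\|M\|_p$ and $R_n\to0$. \qed

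\begin{remark}
The lower bound on $v_j$ in (S) is needed only for large $j$. If it holds for $j\ge j_0$, run the proof from time $j_0$ with initial measure $\tilde m_{j_0}$, and then put $\cM_j=0$ and $U_j=U_{j+1}\circ T_j-\tilde F_j$ for $j<j_0$.
\end{remark}

\end{document}
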